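\documentclass[aps,pre,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Convex programming for the sparse Hopfield network reconstruction: Absence of a temperature threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convex programming is used to infer the couplings of the sparse Hopfield network from magnetizations and pairwise correlations alone. Given the connectivity pattern, a polynomial time algorithm is proved to return all but an arbitrarily small fraction of the couplings exactly in the large size limit. This holds at every positive temperature, for every mean degree and every number $P\geq3$ of stored patterns. Neither replica symmetry nor correlation decay is assumed, so the retrieval and spin glass phases are included, and errors of constant size in the data are tolerated. The mechanism is that, on a sparse random graph, pairwise correlations determine nonlinear averages over the thermodynamic states. As a consequence they also determine the higher even correlations of typical neurons and the even moments of the overlap.
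\end{abstract}

\maketitle

\section{Introduction}

The inverse Ising problem asks for the couplings of a network, given the magnetizations and pairwise correlations $\{m_i,C_{ij}\}$ of its units. These data are sufficient statistics, but inverting them is computationally hard in the worst case~\cite{Montanari15,BGS}. One therefore asks whether the inversion is tractable for typical networks, in particular at low temperature, where the phase space splits into many states. The Hopfield model is a standard test case. Huang~\cite{Huang} applied susceptibility propagation (SusProp)~\cite{MM} to it and found numerically that SusProp improves on other mean field schemes. It performed well down to $T=0.5$ on a sparse network, with or without prior knowledge of the connectivity. However, it showed a threshold near $T=0.6$ on the fully connected network and diverged on frozen data. A treatment of the many states of the spin glass phase was left open.

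Later work has approached the low temperature region in several ways. The fixed point of SusProp was found in closed form~\cite{NB1,RT}, and data from a single state of a sparse network were treated by the cavity method~\cite{BRZZ}. These methods remain one-state approximations. Nguyen and Berg~\cite{NB2} and Decelle and Ricci-Tersenghi~\cite{DRT} dealt with many states by clustering the sampled configurations, which requires more than $\{m_i,C_{ij}\}$. Full configurations are also the input of pseudolikelihood maximization~\cite{AE} and of the algorithms with proven guarantees at all temperatures~\cite{Bresler,VMLC,KM}, including their extensions to spin glasses~\cite{CK} and metastable samples~\cite{JLMV}. Guarantees for simple local tests require correlation decay~\cite{BM,ATHW}. The closest rigorous result is that of Jayakumar \textit{et al.}~\cite{JSVLM}. They learn any Ising model to fixed accuracy from moments of order $\mathcal{O}(\beta\max_i\sum_j|J_{ij}|)$, or of an order set by the degree when the graph is known. They leave open the power of moments of lower order, down to order two. We know of no earlier guarantee from pairwise correlations that covers the spin glass phase of a sparse network.

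Here we prove that order two suffices for the sparse Hopfield network with known connectivity, at every temperature. The algorithm solves a Bethe equation averaged over all thermodynamic states. It obtains the required averages as values of convex quadratic programs, without finding the states. The large eigenvalues of the correlation matrix are known to signal the presence of many states~\cite{Sinova}. The new point is that on a sparse random graph this matrix also determines nonlinear statistics of the states. Section~\ref{sec_model} specifies the model and Sec.~\ref{sec_alg} the algorithm. The guarantees are stated and discussed in Sec.~\ref{sec_res}, and Sec.~\ref{sec_con} lists what remains open. The lemmas are proved in the appendices.

\section{Hopfield Networks}
\label{sec_model}

Fix an integer $P\geq3$, a mean degree $l>0$ and an inverse temperature $\beta=1/T>0$. The memory load is $\alpha=P/l$. (For $P\leq2$ the network is unfrustrated.) Each of the $N$ neurons has an independent uniform \emph{type} $\xi_i=(\xi_i^1,\dots,\xi_i^P)\in\{\pm1\}^P$. Each pair is linked ($l_{ij}=1$) independently with probability $p=l/(N-1)$, and $d_i$ denotes the degree of neuron $i$. The Hebbian couplings, scaled by $\beta$, are
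\begin{equation}
K_{ij}=\beta J_{ij}=\frac{\beta}{l}\,l_{ij}\,\xi_i\cdot\xi_j .
\end{equation}
On a link they belong to $\mathcal{K}=\{\beta(P-2n)/l:0\leq n\leq P\}$, so $|K_{ij}|\leq\kappa\equiv\beta P/l$. Replica calculations predict paramagnetic, retrieval and spin glass phases for this model~\cite{WC,PS}.

The data come from the distribution
\begin{equation}\label{gibbs}
\mu(\sigma)\propto\exp\Big[\sum_{i<j}K_{ij}\sigma_i\sigma_j+V(\sigma)\Big],\qquad \sigma\in\{\pm1\}^N .
\end{equation}
Equilibrium corresponds to $V=0$. More generally, $V$ may be any prescribed function of the spins and types of the first $\lfloor N/2\rfloor$ neurons that changes by at most $2v$ when one spin is flipped. The algorithm does not know $V$. For example, $V=-v\max\{0,\sum_{i\leq N/2}(m_0-\xi_i^1\sigma_i)\}$ penalizes overlaps below $m_0$ with the first pattern, and models data taken in one retrieval basin.

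We write $\av{\cdot}$ for the average under $\mu$ and $\|f\|=\av{f^2}^{1/2}$. The symbols $\E$ and $\Prob$ refer to the network and to any auxiliary random choices. Norms of vectors are written $|u|_1$, $|u|_2$ and $|u|_\infty$. Constants may depend on $P,l,\beta,v$, but never on $N$ or otherwise on $V$. The data enter only through
\begin{equation}
\Gamma_{ij}=C_{ij}+m_im_j=\av{\sigma_i\sigma_j}.
\end{equation}
A supplied matrix $\widehat\Gamma$ is called \emph{$\delta$-accurate} if it is positive semidefinite and $\max_{i,j}|\widehat\Gamma_{ij}-\Gamma_{ij}|\leq\delta$. By Hoeffding's inequality, the empirical matrix of $\mathcal{O}(\delta^{-2}\log N)$ independent samples is $\delta$-accurate with probability $1-o(1)$.

\section{Inferring couplings by convex programming}
\label{sec_alg}

Consider two isolated neurons with coupling $K$ and magnetizations $x,y\in[-1,1]$. Their correlation $z=\varphi_K(x,y)$ is the unique root in $[\,|x+y|-1,\,1-|x-y|\,]$ of
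\begin{equation}\label{phi}
(1+z)^2-(x+y)^2=e^{4K}\left[(1-z)^2-(x-y)^2\right].
\end{equation}
This is the independent pair relation. Within one thermodynamic state it should hold on most links. For a mixture of states we thus expect $\Gamma_{ij}$ to be the average of $\varphi_{K_{ij}}$ over the joint distribution of the magnetizations of $i$ and $j$ across states. The task is to compute this average from $\Gamma$.

Our tool is the Huber function~\cite{Huber}
\begin{equation}\label{huber}
H(x)=\max_{|g|\leq1}\Big(xg-\frac{g^2}{2}\Big)=
\begin{cases}x^2/2,&|x|\leq1,\\ |x|-1/2,&|x|>1.\end{cases}
\end{equation}
For a linear form $f=a\cdot\sigma$ and a scale $A\geq1$, define
\begin{equation}\label{QP}
F_A(f)=\max\Big\{a^{\mathsf T}\Gamma u-\tfrac12u^{\mathsf T}\Gamma u\;:\;|u|_1\leq1,\ |u|_\infty\leq A/N\Big\}.
\end{equation}
This convex program involves only $\Gamma$. With $g=u\cdot\sigma$, its objective equals $\av{fg-g^2/2}$. The first constraint gives $|g|\leq1$ in every configuration, as in Eq.~(\ref{huber}). The second makes $g$ a macroscopic observable, which hardly fluctuates within a state. We will prove that such observables are rich enough to attain the maximum in Eq.~(\ref{huber}) in all states at once, up to a small average error. To avoid scales at which states are only partly resolved, we use
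\begin{equation}
\overline F(f)=\frac1R\sum_{r=1}^RF_{A_r}(f),
\end{equation}
where the constants $A_1\leq\dots\leq A_R$ are defined in Appendix~\ref{app_avg}.

For each $K\in\mathcal{K}$ fix a finite expansion
\begin{equation}\label{expand}
\varphi_K(x,y)\simeq\tanh K+\sum_nc_nH(a_nx+b_ny),
\end{equation}
whose coefficients depend on $K$. Any uniform accuracy on $[-1,1]^2$ can be reached (Appendix~\ref{app_pair}). On each link the algorithm computes
\begin{subequations}\label{alg}
\begin{align}
\Psi_{ij}(K)&=\tanh K+\sum_nc_n\overline F(a_n\sigma_i+b_n\sigma_j),\\
K^*_{ij}&=\mathop{\rm argmin}_{K\in\mathcal{K}}\big|\widehat\Gamma_{ij}-\Psi_{ij}(K)\big| .
\end{align}
\end{subequations}
The programs are solved to accuracy $\delta/2$, with $\widehat\Gamma$ in place of $\Gamma$. Off the links, $K^*_{ij}=0$.

Each link requires a constant number of programs. Any two feasible vectors satisfy $(u-u')^{\mathsf T}\widehat\Gamma(u-u')\leq4(1+\delta)$, so the Frank--Wolfe method has error at most $8(1+\delta)/(s+2)$ after $s$ steps~\cite{FW}. One step consists of a matrix-vector product and a sort. The cost is therefore $\mathcal{O}(N^2)$ per link and $\mathcal{O}(N^3)$ on average for the network.

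\section{Reconstruction performances and Discussions}
\label{sec_res}

\begin{theorem}\label{main}
Fix $P\geq3$, $l>0$, $\beta>0$, $v\geq0$ and $\varepsilon>0$. There are constants for algorithm~(\ref{alg}), a number $\delta>0$ and a size $N_0$ such that the following holds for all $N\geq N_0$. Given the connectivity $\{l_{ij}\}$ and any $\delta$-accurate matrix $\widehat\Gamma$, the output satisfies
\begin{equation}
\E\,\#\{i<j:K^*_{ij}\neq K_{ij}\}\leq\varepsilon N .
\end{equation}
The errors in $\widehat\Gamma$ may depend arbitrarily on the network.
\end{theorem}

Let $\Delta$ be the root mean square inference error over all pairs, as in Ref.~\cite{Huang}. The trivial estimate $K^*=0$ has $\E\Delta^2=\Delta_0^2\equiv\beta^2\alpha/(N-1)$. Theorem~\ref{main} gives $\E\Delta^2\leq8\alpha\varepsilon\Delta_0^2$, so the relative error can be made arbitrarily small at every temperature.

In the proof, states are defined by conditioning on a few random neurons~\cite{Montanari08,RaghTan,CP}. This device is not used by the algorithm. For an integer $B\geq1$, draw $k$ uniformly from $\{0,\dots,B-1\}$, and let $Q$ consist of $k$ independent uniform neurons. We call $Q$ a \emph{pinning set of order $B$}. Let $Q_1,\dots,Q_R$ be pinning sets of orders $B_1,\dots,B_R$, independent of the network, and put
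\begin{equation}
m_i^{(r)}=\av{\sigma_i\,|\,\sigma_{Q_r}},\qquad
\Phi_{ij}(K)=\frac1R\sum_{r=1}^R\av{\varphi_K\big(m_i^{(r)},m_j^{(r)}\big)} .
\end{equation}
The first lemma is the main step. It says that the quadratic programs compute averages over states.

\begin{lemma}\label{lem_avg}
For every integer $R\geq2$ there are constants $A_r$ and $B_r\geq R^4$ with the following property. For large $N$ there are random numbers $e_i\in[0,1]$ with $\E\,N^{-1}\sum_ie_i\leq8R^{-1/2}$ such that, for all $a\in\mathbb{R}^N$ with $|a|_1\leq R$,
\begin{equation}\label{avg}
\Big|\overline F(a\cdot\sigma)-\frac1R\sum_{r=1}^R\av{H(a\cdot m^{(r)})}\Big|\leq\frac1R+|a|_1\sum_{i:a_i\neq0}e_i .
\end{equation}
\end{lemma}

The second lemma is a two-neuron version of the Bethe state decomposition of Coja-Oghlan and Perkins~\cite{CP}.

\begin{lemma}\label{lem_bethe}
If $B_r\geq R^4$ for all $r$, then for large $N$
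\begin{equation}
\E\sum_{i<j}l_{ij}\,|\Gamma_{ij}-\Phi_{ij}(K_{ij})|\leq e^{6\kappa}lN/R^2 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a degree cutoff $D$ and put $\gamma_0=\beta e^{-4\kappa}/[2l\cosh^4(\kappa D+v)]$. Choose the expansions~(\ref{expand}) with uniform error at most $\gamma_0/12$. Let
\[
C_0=1+\max_{K\in\mathcal K}\sum_n|c_n|(1+|a_n|+|b_n|),\qquad \delta=\frac{\gamma_0}{12C_0},
\]
and take $R$ larger than $24C_0/\gamma_0$ and than every $|a_n|+|b_n|$. Call a link $ij$ \emph{regular} if
\begin{itemize}
\item[(i)] $d_i,d_j\leq D$, and neither $i$ nor $j$ belongs to any $Q_r$;
\item[(ii)] $|\Gamma_{ij}-\Phi_{ij}(K_{ij})|\leq\gamma_0/12$;
\item[(iii)] $C_0(e_i+e_j)\leq\gamma_0/24$.
\end{itemize}

Consider a regular link. Given all other spins, the field on $i$ is at most $\kappa D+v$ in absolute value. Hence $|m_i^{(r)}|\leq\tanh(\kappa D+v)$, and likewise for $j$. Distinct elements of $\mathcal{K}$ differ by at least $2\beta/l$, so the slope bound~(\ref{slope}) of Appendix~\ref{app_pair} gives
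\begin{equation}\label{gap}
|\Phi_{ij}(K)-\Phi_{ij}(K_{ij})|\geq\gamma_0\qquad\text{for }K\in\mathcal K\setminus\{K_{ij}\}.
\end{equation}
Three errors separate $\Psi_{ij}(K)$ from $\Phi_{ij}(K)$. The expansion contributes at most $\gamma_0/12$. Lemma~\ref{lem_avg} contributes at most $C_0(R^{-1}+e_i+e_j)\leq\gamma_0/12$. Since $|u|_1\leq1$, the inaccuracy of the data and of the solver changes each program value by at most $(1+|a_n|+|b_n|)\delta$, which contributes at most $\gamma_0/12$. Thus $|\Psi_{ij}(K)-\Phi_{ij}(K)|\leq\gamma_0/4$. Also $|\widehat\Gamma_{ij}-\Phi_{ij}(K_{ij})|\leq\gamma_0/6$. The residual in Eq.~(\ref{alg}) is then at most $5\gamma_0/12$ at the true coupling. By Eq.~(\ref{gap}) it is at least $7\gamma_0/12$ at every other value. Every regular link is therefore inferred exactly.

It remains to count the other links. We have $\E d_i^2\leq l^2+l$. The Cauchy--Schwarz inequality and $e_i^2\leq e_i$ give $\E\sum_id_ie_i\leq N\sqrt{8(l^2+l)}\,R^{-1/4}$. By Markov's inequality and Lemma~\ref{lem_bethe}, the expected number of links that are not regular is at most
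\[
\frac{(l^2+l)N}{D}+l\sum_{r=1}^RB_r+\frac{12e^{6\kappa}lN}{\gamma_0R^2}+\frac{24C_0\sqrt{8(l^2+l)}\,N}{\gamma_0R^{1/4}} .
\]
Choosing $D$, then $R$, then $N$ large makes this at most $\varepsilon N$.
\end{proof}

The average over states cannot be omitted. For $V=0$ all $m_i$ vanish by symmetry, and Eq.~(\ref{phi}) applied directly to the data returns $K^{\rm ind}_{ij}={\rm artanh}\,\Gamma_{ij}$. This equals $K_{ij}+{\rm artanh}\,\Gamma^0_{ij}$, where $\Gamma^0_{ij}$ is the correlation with the link removed. Let $q$ be the overlap of two independent configurations, so that $\av{q^2}=N^{-2}\sum_{i,j}\Gamma_{ij}^2$. Equation~(\ref{removal}) below then gives
\begin{equation}
\E\sum_{i<j}l_{ij}(K^{\rm ind}_{ij}-K_{ij})^2\geq\frac{lN}{2}\left[\E\av{q^2}-o(1)\right].
\end{equation}
The one-state pair inversion is thus inconsistent whenever $\E\av{q^2}$ stays bounded away from zero.

Frozen data cause no singularity in Eq.~(\ref{alg}). The quantities $\Psi_{ij}(K)$ are defined by programs whose values are Lipschitz in $\widehat\Gamma$. The theorem applies even if some measured magnetizations equal $\pm1$, provided that the matrix is $\delta$-accurate. The tolerated error $\delta$ does decrease with the temperature, but it does not depend on $N$.

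Lemma~\ref{lem_avg} also shows how much information $\Gamma$ contains.

\begin{corollary}\label{cor}
Fix an even $n$ and $\varepsilon>0$. For large $N$ and independent uniform neurons $i_1,\dots,i_n$, a fixed linear combination of values of the programs~(\ref{QP}) approximates $\av{\sigma_{i_1}\cdots\sigma_{i_n}}$ with expected absolute error at most $\varepsilon$. The connectivity is not needed.
\end{corollary}

\begin{proof}
Replace the spins by $m^{(r)}_{i_1},\dots,m^{(r)}_{i_n}$ one at a time. Each step costs $\langle(\sigma_i-m^{(r)}_i)\psi\rangle$, where $|\psi|\leq1$ and $\psi$ does not depend on the index $i$. The mean square of this cost over $i$ is at most $N^{-1}$ times the largest eigenvalue of the Gram matrix of the functions $\sigma_i-m_i^{(r)}$. By Eq.~(\ref{pin}) below, its expectation is at most $B_r^{-1/2}\leq R^{-2}$. The total expected cost is thus at most $n/R$. Now expand the even function $x_1\cdots x_n$ in Huber functions (Appendix~\ref{app_pair}), and apply Lemma~\ref{lem_avg} with $R$ large.
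\end{proof}

Since $\av{q^n}=N^{-n}\sum_{i_1,\dots,i_n}\av{\sigma_{i_1}\cdots\sigma_{i_n}}^2$, every even moment of the Parisi overlap of a given network can likewise be estimated from its pairwise correlations.

Finally, the connectivity can be recovered as well when the data are exact empirical averages over a moderate number of samples. This complement combines two known algorithms. Unlike Theorem~\ref{main}, it relies on the low rank of the data and is not robust to noise.

\begin{theorem}\label{second}
Let $V=0$ and $0<a<1/4$. Let $\widehat\Gamma$ be the empirical matrix of $M$ independent samples, with $N^a\leq M\leq N^{1/2-a}$. At every temperature, a polynomial time algorithm that sees only $\widehat\Gamma$ returns the whole matrix $K_{ij}$ with probability $1-o(1)$.
\end{theorem}

\begin{proof}
Sign vectors are called Schur independent if their pairwise componentwise products and the all-ones vector are linearly independent. We use two statements from Ref.~\cite{KT}. First, $M$ independent uniform vectors in $\{\pm1\}^n$ are Schur independent with probability at least $1-M^2e^{-n/M^2}$. Second, Schur independent vectors $s$ can be recovered in polynomial time, up to signs and order, from any convex combination of the matrices $ss^{\mathsf T}$ with positive weights.

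With probability $1-o(1)$ there are at least $e^{-l}N/2$ isolated neurons, whose spins are independent and uniform. Hence the samples are Schur independent with probability $1-o(1)$, and can then be recovered. As $\mu$ is even, random signs and a random order restore their joint law.

If $\max_i\sum_j|K_{ij}|\leq\lambda$ with $\lambda\geq1$, the algorithm of Ref.~\cite{KM} estimates all couplings to a fixed accuracy from $e^{\mathcal{O}(\lambda)}\log N$ samples, in polynomial time and with probability $1-1/N$. Here we may take $\lambda=\mathcal{O}(\log N/\log\log N)$, by the usual bound on the maximum degree. Thus $N^{o(1)}$ samples suffice. Accuracy $\beta/(3l)$ followed by rounding gives the claim.
\end{proof}

\section{Conclusion and outlook}
\label{sec_con}

Reconstruction of the sparse Hopfield network with known connectivity from $\{m_i,C_{ij}\}$ has no temperature threshold. The many states that obstruct one-state inversions can be accounted for with the same data, in polynomial time, whatever their organization. This is compatible with worst case hardness~\cite{Montanari15,BGS}, because the proof uses the randomness of the graph. The algorithm also uses the correlations of unlinked pairs, which are statistically redundant in equilibrium once the connectivity is known.

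The results have three limitations. They are asymptotic: the size $N_0$ produced by the proof is enormous, and no claim is made about networks of the size simulated in Ref.~\cite{Huang}. Recovery of an unknown connectivity is proved only in the setting of Theorem~\ref{second}, and remains open for exact or arbitrarily perturbed correlations. Finally, the fully connected network is not covered, since there the effect of one coupling on $C_{ij}$ is of the same order as the residual correlations within a state.

\appendix

\section{Two-neuron relation and Huber expansion}
\label{app_pair}

\subsection{Two-neuron relation}

Two spins with means $x,y$ and correlation $z$ have the law $\pi_{ss'}=(1+sx+s'y+ss'z)/4$. Let $G(z)$ be the left side of Eq.~(\ref{phi}) minus its right side. Then, for $|z|\leq1$,
\begin{equation}\label{G}
G(z)=16\left(\pi_{++}\pi_{--}-e^{4K}\pi_{+-}\pi_{-+}\right),\qquad
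G'(z)=2(1+z)+2e^{4K}(1-z)\geq4\min(1,e^{4K}).
\end{equation}
At $z=|x+y|-1$ we have $\pi_{++}\pi_{--}=0$ and $G\leq0$. At $z=1-|x-y|$ we have $\pi_{+-}\pi_{-+}=0$ and $G\geq0$. So the root $\varphi_K(x,y)$ exists, is unique, and is continuous in $(x,y)$. Clearly $\varphi_K(-x,-y)=\varphi_K(x,y)$ and $\varphi_K(0,0)=\tanh K$.

For $|x|,|y|<1$, all four probabilities are positive at the root, and $4K=\log[\pi_{++}\pi_{--}/(\pi_{+-}\pi_{-+})]$. Differentiation gives $\partial_K\varphi_K=16/\sum\pi_{ss'}^{-1}\geq4\min\pi_{ss'}$. For $|K|\leq\kappa$, the two conditional probabilities of $s$ given $s'=\pm1$ differ by a factor at most $e^{4\kappa}$. Hence $\pi_{ss'}\geq e^{-4\kappa}(1+sx)(1+s'y)/4$. Using $1\pm x\geq(1-x^2)/2$, we obtain
\begin{equation}\label{slope}
\partial_K\varphi_K(x,y)\geq\tfrac14e^{-4\kappa}(1-x^2)(1-y^2).
\end{equation}

\subsection{Huber expansion}

Every continuous $\psi$ on $[-1,1]^n$ with $\psi(-x)=\psi(x)$ is a uniform limit of finite sums $\psi(0)+\sum_kc_kH(a_k\cdot x)$. To see this, note that for $c>0$ the function $t\mapsto H(ct)$ has second derivative $c^2$ on $|t|<1/c$ and zero outside. On a bounded interval, combinations of these step functions approximate the second derivative of $t^{2m}$ in $L^1$, for each $m\geq1$. Integrating twice from zero approximates $t^{2m}$ uniformly, and hence every $(a\cdot x)^{2m}$. By polarization these powers span the homogeneous polynomials of degree $2m$. The Weierstrass theorem, followed by symmetrization, completes the argument.

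\section{Derivation of the averaged Bethe equation}
\label{app_bethe}

Let $Q$ be a pinning set of order $B$, and let $\chi_{ij}$ be the conditional covariance of $\sigma_i$ and $\sigma_j$ given $\sigma_Q$. The pinning lemma~\cite{Montanari08,RaghTan} states that, for any distribution on $\{\pm1\}^N$,
\begin{equation}\label{pin}
\E_Q\,\frac1{N^2}\sum_{i,j}\av{\chi_{ij}^2}\leq\frac1B .
\end{equation}
Indeed, adding $j$ to $Q$ increases $\|\av{\sigma_i|\sigma_Q}\|^2$ by $\langle\chi_{ij}^2/\chi_{jj}\rangle\geq\langle\chi_{ij}^2\rangle$, with $0/0=0$. The total increase over $B$ successive additions is at most one.

\begin{proof}[Proof of Lemma~\ref{lem_bethe}]
Fix $r$ and a link $ij$, write $K=K_{ij}$, and let a superscript $0$ refer to the network without this link. Given $\sigma_{Q_r}$, the pair laws in the two networks are related by $\pi_{ss'}=\pi^0_{ss'}e^{Kss'}/Z$, with $Z\geq e^{-|K|}$. Let $z=\av{\sigma_i\sigma_j|\sigma_{Q_r}}$. Since $\chi^0_{ij}=4(\pi^0_{++}\pi^0_{--}-\pi^0_{+-}\pi^0_{-+})$, Eq.~(\ref{G}) gives $G(z)=4e^{2K}\chi^0_{ij}/Z^2$. The bound on $G'$ then yields
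\[
\big|z-\varphi_K(m_i^{(r)},m_j^{(r)})\big|\leq e^{4\kappa}|\chi^0_{ij}| .
\]
The density of $\mu$ with respect to $\mu^0$ is at most $e^{2\kappa}$. Averaging over $\sigma_{Q_r}$, we get
\[
\big|\Gamma_{ij}-\langle\varphi_K(m_i^{(r)},m_j^{(r)})\rangle\big|\leq e^{6\kappa}\langle|\chi^0_{ij}|\rangle^0 .
\]
For any function $Y$ of the network, its value $Y^0$ without the link is independent of $l_{ij}$, and equals $Y$ when $l_{ij}=0$. Therefore
\begin{equation}\label{removal}
\E\,l_{ij}Y^0=\frac{p}{1-p}\,\E\,(1-l_{ij})Y .
\end{equation}
Apply this with $Y=\av{|\chi_{ij}|}$ and sum over $i<j$. By Eq.~(\ref{pin}) and the Cauchy--Schwarz inequality, the sum is at most $\frac{p}{1-p}\frac{N^2}{2}B_r^{-1/2}\leq lN/R^2$ for large $N$. Averaging over $r$ proves the lemma.
\end{proof}

\section{Nonlinear functions of macroscopic observables}
\label{app_star}

For $y\in[-1,1]^N$ put $f_y=N^{-1}\sum_iy_i\sigma_i$. For a set $S$ of neurons put $\bar\sigma_S=|S|^{-1}\sum_{k\in S}\sigma_k$. The next lemma says that the network contains a population of neurons whose mean activity reads out $\tanh(cf_y)$, for every $y$.

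\begin{lemma}\label{lem_star}
For every $c\geq1$ and $\varepsilon,\rho\in(0,1)$ there is $\eta>0$ such that, for large $N$, the following holds with probability at least $1-\rho$. For every $y\in[-1,1]^N$ there is a set $S$ with $|S|\geq\eta N$ and $\|\bar\sigma_S-\tanh(cf_y)\|\leq\varepsilon$.
\end{lemma}

We attach a new neuron that performs this readout, and then use the fact that it cannot be atypical. Comparing added spins with existing ones is a standard step of the cavity method; see, e.g., Ref.~\cite{Panchenko}. Here the neuron is attached through many long paths. This makes the readout arbitrarily accurate, while the Gibbs weights change by a factor that does not depend on the accuracy.

\begin{proof}
The value of $\eta$ is chosen last. Call $y$ \emph{bad} if it has no such set $S$. Let $\mathcal{B}$ be the event that a bad $y$ exists.

\emph{Step 1: rays and stars.} Let $t_0=\tanh\kappa$ and $t_1=\tanh[\beta(P-2)/l]$. Then $0<t_1<t_0<1$, because $P\geq3$. Let $\mathbf 1$ be the type $(1,\dots,1)$, and let $L\geq P$. A \emph{ray} of sign $s=\pm1$ is a path from a neuron $b$, through $L$ interior neurons, to a center of type $\mathbf 1$. The type of each interior neuron is obtained from that of its predecessor by correcting the first coordinate, if any, in which it differs from $s\mathbf 1$. The last interior neuron thus has type $s\mathbf 1$.

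On the first $L$ links $\tanh K$ equals $t_0$ or $t_1$, the latter at most $P$ times. On the last link it equals $st_0$. If the interior neurons have no other links, summing over their spins leaves an effective coupling $\omega$ between $b$ and the center. Its hyperbolic tangent is the product of these $L+1$ numbers. When $t_0^{L+1}\leq1/2$, it follows that
\begin{equation}\label{omega}
w\leq s\omega\leq\Lambda w,\qquad w=(t_1/t_0)^Pt_0^{L+1},\qquad\Lambda=2(t_0/t_1)^P .
\end{equation}
Put $\Omega=\cosh(2\Lambda c)$ and $\varepsilon_1=\varepsilon/(3\sqrt\Omega)$. Neither depends on $L$. Fix $L$ so large that $t_0^{L+1}\leq1/2$ and $4\Omega c\Lambda^2w\leq\varepsilon_1^2$. Let $d=\lceil c/w\rceil$, so that $c\leq dw\leq2c$, and let $n=dL+1$.

A \emph{star} is an ordered $n$-tuple of distinct neurons that lists a center and then the interior neurons of $d$ rays to it. The end points $b_1,\dots,b_d$ lie outside the tuple and may coincide. No other link may touch the tuple.

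\emph{Step 2: exceptional neurons are few.} Enlarge the network by $n$ new neurons with independent types and links, keeping $p$ and $V$ unchanged. A subscript $+$ refers to the enlarged network. For $y\in[-1,1]^{N+n}$, let $T_y=\tanh(cN^{-1}\sum_iy_i\sigma_i)$. Vectors of length $N$ are padded with zeros. Say that neuron $k$ \emph{follows $y$ within $e$} if there is a set $W$ of $n$ neurons with
\[
\big\|\av{\sigma_k\,|\,\sigma_{W^c}}_+-T_y\big\|_+\leq e .
\]
Call $k$ \emph{exceptional} if it follows some $y$ within $\varepsilon_1$, while fewer than $2\eta N$ neurons follow that $y$ within $2\varepsilon_1$.

For $N\geq n$, the functions $N^{-1}\sum_iy_i\sigma_i$ lie in an ellipsoid of $L^2(\mu_+)$ whose squared semi-axes sum to $(N+n)\,{\rm tr}\,\Gamma_+/N^2\leq4$. For any $t>0$, this ellipsoid is within distance $t$ of a ball of radius $2$ in dimension at most $4/t^2$. Hence the functions $T_y$ can be divided into $\mathcal N$ classes of diameter at most $\varepsilon_1$, where $\mathcal N$ depends only on $c/\varepsilon_1$. Consider the exceptional neurons whose witnesses $T_y$ lie in one class. They all follow the witness of any one of them within $2\varepsilon_1$, so there are fewer than $2\eta N$ of them. In every realization, therefore,
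\begin{equation}\label{few}
\#\{\text{exceptional neurons}\}\leq2\eta N\mathcal N .
\end{equation}

\emph{Step 3: a bad vector has few followers.} Suppose that the new neurons form a star, and let $X=\sum_{j=1}^d\omega_j\sigma_{b_j}$. Given the old spins, the center has mean $\tanh X$. The marginal of $\mu_+$ on the old spins has density $\cosh X/\av{\cosh X}$ with respect to $\mu$. This density lies in $[1/\Omega,\Omega]$, since $|X|\leq d\Lambda w\leq2\Lambda c$.

Let $y$ be bad in the original network. We claim that, for large $N$, fewer than $2\eta N$ neurons follow $y$ within $2\varepsilon_1$. Otherwise the old neurons among them form a set $S$ with $|S|\geq\eta N$. Put $\psi=\bar\sigma_S-T_y$. Changing $n$ spins changes $\psi$ by at most $\omega_N=2n(\eta^{-1}+c)/N$, so $|\psi-\av{\psi|\sigma_{W^c}}_+|\leq\omega_N$ whenever $|W|=n$. For $k\in S$ and its set $W$, this gives
\[
\av{(\sigma_k-T_y)\psi}_+\leq\av{\big(\av{\sigma_k|\sigma_{W^c}}_+-T_y\big)\psi}_++\omega_N\leq2\varepsilon_1\|\psi\|_++\omega_N .
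\]
Averaging over $k\in S$ yields $\|\psi\|_+^2\leq2\varepsilon_1\|\psi\|_++\omega_N$, so $\|\psi\|_+\leq3\varepsilon_1$ for large $N$. Then $\|\psi\|\leq3\varepsilon_1\sqrt\Omega=\varepsilon$, which contradicts the badness of $y$.

\emph{Step 4: a bad vector makes many stars exceptional.} Fix an original network in $\mathcal B$ and a bad $y$. A star on the new neurons, taken in their natural order, is specified by the end points and signs $(b_j,s_j)_{j\leq d}$. Choose these pairs independently, with $b_j$ uniform. Given $b_j$, choose $s_j$ so that $\omega_j$ has mean $cy_{b_j}/d$. This is possible by Eq.~(\ref{omega}), because $|cy_{b_j}/d|\leq w$.

For each fixed $\sigma$, the variable $X$ then has mean $cf_y$ and variance at most $d\Lambda^2w^2\leq2c\Lambda^2w$. By Markov's inequality, with probability at least $1/2$,
\[
\|\tanh X-T_y\|_+^2\leq\Omega\|X-cf_y\|^2\leq4\Omega c\Lambda^2w\leq\varepsilon_1^2 .
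\]
The center then follows $y$ within $\varepsilon_1$, with $W$ the set of new neurons. By Step 3 it is exceptional. Each sequence $(b_j,s_j)_{j\leq d}$ was chosen with probability at most $N^{-d}$, so at least $N^d/2$ sequences give an exceptional center.

\emph{Step 5: counting.} Return to the actual law of the enlarged network. A star has $n-1+d$ links. Given the original network, each sequence is realized with probability at least $2^{-Pn}p^{n-1+d}(1-p)^{n(N+n)}$, and different sequences are disjoint events. For large $N$, the new neurons thus form a star with an exceptional center with probability at least
\[
c_0N^{1-n}\,\Prob(\mathcal B),\qquad c_0=2^{-Pn-1}l^{\,n-1+d}e^{-2ln}.
\]
The law of the enlarged network is invariant under permutations of the neurons outside the first $\lfloor N/2\rfloor$. The same bound therefore holds for at least $(N/2)^n$ ordered tuples. A neuron is the center of at most $d!$ stars, since each ray is determined by its link at the center. Comparison with Eq.~(\ref{few}) gives
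\[
\frac{c_0N}{2^nd!}\,\Prob(\mathcal B)\leq2\eta N\mathcal N .
\]
None of $c_0,n,d,\mathcal N$ depends on $\eta$. The choice $\eta=\rho c_0/(2^{n+1}d!\,\mathcal N)$ proves the lemma.
\end{proof}

\section{Derivation of the averages over states}
\label{app_avg}

By Eqs.~(\ref{huber}) and~(\ref{QP}), $F_A(f)$ is nondecreasing in $A$, and
\begin{equation}\label{basic}
0\leq F_A(f)\leq\av{H(f)}\leq\av{|f|},\qquad|F_A(f)-F_A(f')|\leq\av{|f-f'|}.
\end{equation}
The function $H$ is convex and $1$-Lipschitz. Feasible vectors satisfy $|u|_2^2\leq A/N$. We first show that the bound $F_A(f)\leq\av{H(f)}$ is nearly attained for macroscopic $f$.

\begin{lemma}\label{lem_fw}
For every $A\geq1$ and $\varepsilon,\rho\in(0,1)$ there is $A'\geq A$ such that, for large $N$, the following holds with probability at least $1-\rho$. Every $f=a\cdot\sigma$ with $|a|_\infty\leq A/N$ satisfies $F_{A'}(f)\geq\av{H(f)}-\varepsilon$.
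\end{lemma}

\begin{proof}
We use a Frank--Wolfe argument in which the scale grows at each step. Let $\gamma=\varepsilon/8$, and choose $n$ with $A(1-\gamma)^n\leq\varepsilon/2$. Put $A^{(0)}=A$ and $A^{(s+1)}=\max(A^{(s)},1/\eta_s)$. Here $\eta_s$ is given by Lemma~\ref{lem_star} with $c=2A^{(s)}/\gamma$, accuracy $\gamma/(A+1)$ and failure probability $\rho/n$. With probability at least $1-\rho$, its conclusion holds for all $s<n$.

Let $G_s=\av{H(f)}-F_{A^{(s)}}(f)$, and let $g=u\cdot\sigma$ be optimal at scale $A^{(s)}$. Since $H(f)\leq|f-g|+g^2/2$,
\[
G_s\leq\av{|f-g|}-\av{(f-g)g}.
\]
We can write $f-g=2A^{(s)}f_y$ with $y\in[-1,1]^N$. Lemma~\ref{lem_star} gives a function $h=\bar\sigma_S$, feasible at scale $A^{(s+1)}$, within distance $\gamma/(A+1)$ of $\tanh[(f-g)/\gamma]$. Using $|f-g|\leq A+1$ and $x\tanh(x/\gamma)\geq|x|-\gamma$, we obtain $\av{(f-g)h}\geq\av{|f-g|}-2\gamma$.

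The function $g+\gamma(h-g)$ is feasible at scale $A^{(s+1)}$. It increases the objective by
\[
\gamma\av{(f-g)(h-g)}-\tfrac12\gamma^2\|h-g\|^2\geq\gamma G_s-4\gamma^2 .
\]
Thus $G_{s+1}\leq(1-\gamma)G_s+4\gamma^2$. As $G_0\leq A$, we get $G_n\leq A(1-\gamma)^n+4\gamma\leq\varepsilon$. Take $A'=A^{(n)}$.
\end{proof}

A single spin is not macroscopic. We pass to its macroscopic part by a spectral projection, and interlace the scales so that the errors telescope. This use of many scales is borrowed from the strong regularity lemma~\cite{AFKS}.

\begin{proof}[Proof of Lemma~\ref{lem_avg}]
Set $A_1=1$. Given $A_r$, put
\[
B_r=\lceil A_r^2R^4\rceil,\qquad\theta_r=2^{-B_r}R^{-2}.
\]
Let $A_{r+1}$ be the scale $A'$ of Lemma~\ref{lem_fw} for $A=R^2/\theta_r$, $\varepsilon=1/R$ and $\rho=R^{-2}$. The $A_r$ increase, the $\theta_r$ decrease, and $A_r\theta_r\leq R^{-2}$. With probability at least $1-1/R$, the conclusion of Lemma~\ref{lem_fw} holds for all $r\leq R$. Call this event $\mathcal G$.

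Let $\Pi_r$ be the spectral projector of $\Gamma$ onto the eigenvalues above $\theta_rN$. Its rank is at most $1/\theta_r$, because ${\rm tr}\,\Gamma=N$. Write
\[
f=a\cdot\sigma,\qquad\tau^{(r)}=\Pi_r\sigma,\qquad f_r=a\cdot\tau^{(r)},\qquad U_r=\av{H(a\cdot m^{(r)})}.
\]

(a) \emph{Upper bound on the program.} Let $g=u\cdot\sigma$ be feasible at scale $A_r$, and let $\bar g=\av{g|\sigma_{Q_r}}$. With $\chi_{ij}$ the conditional covariances given $\sigma_{Q_r}$,
\[
\|g-\bar g\|^2=\sum_{i,j}u_iu_j\av{\chi_{ij}}\leq A_r\Big(N^{-2}\sum_{i,j}\av{\chi_{ij}^2}\Big)^{1/2}\equiv\zeta_r^2 .
\]
Equation~(\ref{pin}) gives $\E\zeta_r\leq1/R$. We have $\|g\|\geq\|\bar g\|$, $|\bar g|\leq1$ and $\av{f\bar g}=\langle(a\cdot m^{(r)})\bar g\rangle$. Hence
\begin{equation}\label{sa}
F_{A_r}(f)\leq U_r+|a|_1\zeta_r .
\end{equation}

(b) \emph{From pinning to projection.} The functions $\sigma_i-\tau_i^{(r)}$ have Gram matrix $\Gamma(1-\Pi_r)$, whose norm is at most $\theta_rN$. Thus $\sum_i\langle(\sigma_i-\tau_i^{(r)})\psi\rangle^2\leq\theta_rN$ whenever $\|\psi\|=1$. Sum this over an orthonormal basis of the functions of $\sigma_{Q_r}$, which has at most $2^{B_r}$ elements. The numbers $x_{ir}=\|\langle\sigma_i-\tau_i^{(r)}|\sigma_{Q_r}\rangle\|$ then satisfy $N^{-1}\sum_ix_{ir}^2\leq R^{-2}$. Jensen's inequality gives
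\begin{equation}\label{sb}
U_r\leq\av{H(f_r)}+\sum_i|a_i|x_{ir}.
\end{equation}

(c) \emph{From projection to the next program.} Set to zero all entries of $\Pi_r$ that exceed $R/(\theta_rN)$ in absolute value. Since $\sum_k(\Pi_r)_{ik}^2=(\Pi_r)_{ii}$, this changes $\tau_i^{(r)}$ pointwise by at most $y_{ir}=\theta_rN(\Pi_r)_{ii}/R$. The rank bound gives $N^{-1}\sum_iy_{ir}\leq1/R$. As $|a|_1\leq R$, the truncated version of $f_r$ has coefficients bounded by $R^2/(\theta_rN)$, so Lemma~\ref{lem_fw} applies to it. On $\mathcal G$, Eq.~(\ref{basic}) then yields
\begin{equation}\label{sc}
\av{H(f_r)}\leq F_{A_{r+1}}(f_r)+\frac1R+2\sum_i|a_i|y_{ir}.
\end{equation}

(d) \emph{Removing the projection.} For $g=u\cdot\sigma$ feasible at scale $A_{r+1}$, the Cauchy--Schwarz inequality gives
\[
\big|\langle(\sigma_i-\tau_i^{(r+1)})g\rangle\big|\leq z_{ir}\equiv\Big(\frac{A_{r+1}}N\big[\Gamma^2(1-\Pi_{r+1})\big]_{ii}\Big)^{1/2}.
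\]
Here $N^{-1}\sum_iz_{ir}^2\leq A_{r+1}\theta_{r+1}\leq R^{-2}$. Therefore
\begin{equation}\label{sd}
F_{A_{r+1}}(f_r)\leq F_{A_{r+1}}(f)+\sum_i|a_i|\Big(z_{ir}+\|\tau_i^{(r+1)}-\tau_i^{(r)}\|\Big).
\end{equation}
For fixed $i$, the increments satisfy $\sum_r\|\tau_i^{(r+1)}-\tau_i^{(r)}\|^2=\sum_r[\Gamma(\Pi_{r+1}-\Pi_r)]_{ii}\leq1$. Their average norm over $r\leq R$ is thus at most $R^{-1/2}$.

Now combine Eqs.~(\ref{sb})--(\ref{sd}), subtract $F_{A_r}(f)$, and average over $r$. The differences $F_{A_{r+1}}(f)-F_{A_r}(f)$ sum to at most $|a|_1$. Together with Eq.~(\ref{sa}), this shows that on $\mathcal G$ the left side of Eq.~(\ref{avg}) is at most $R^{-1}+\sum_i|a_i|\tilde e_i$, where
\[
\tilde e_i=\frac1R+\frac1{\sqrt R}+\frac1R\sum_{r=1}^R\left(\zeta_r+x_{ir}+2y_{ir}+z_{ir}\right).
\]
Put $e_i=\min(1,\tilde e_i)$ on $\mathcal G$, and $e_i=1$ otherwise. Both quantities compared in Eq.~(\ref{avg}) lie in $[0,|a|_1]$, so the inequality holds in all cases. Finally, $\E\,N^{-1}\sum_ie_i\leq R^{-1/2}+7/R\leq8R^{-1/2}$.
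\end{proof}

\end{document}
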